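# A short proof of the epiperimetric inequalities for the thin obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Focardi and Spadaro proved two epiperimetric inequalities for the thin obstacle problem: one at frequency 3/2, and one at frequency $2m$ for blow-ups that are positive on the thin sphere. We deduce both, with optimal constants, from one elementary identity. The proof uses only polar coordinates, Green's formula and the spectrum of the sphere.

## 1. Introduction

Let $n\ge2$, let $B$ be the unit ball of $\mathbb R^n$, and let $S=\partial B$. Write $x=(x',x_n)$, $r=|x|$, $B'=B\cap\{x_n=0\}$ and $S'=S\cap\{x_n=0\}$. "Even" always means even in $x_n$, and boundary values are understood as traces. The Weiss energy is
$$W_\lambda(v)=\int_B|\nabla v|^2-\lambda\int_S v^2 .$$

Call $c\in H^1(S)$ *admissible* if it is even and $c\ge0$ on $S'$. The extensions $r^\lambda c$ of admissible functions are exactly the even $\lambda$-homogeneous functions in $H^1(B)$ that are nonnegative on $B'$. A *competitor* for $c$ is an even $v\in H^1(B)$ with $v=c$ on $S$ and $v\ge0$ on $B'$.

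**Theorem.** *Let $c$ be admissible.*

**(a)** *There is a competitor $v$ with*
$$W_{3/2}(v)\le\Big(1-\frac1{2n+3}\Big)W_{3/2}(r^{3/2}c).$$

**(b)** *Let $m\ge1$ be an integer. If the spherical harmonic component of $c$ of degree $2m$ is nonnegative on $S'$, there is a competitor $v$ with*
$$W_{2m}(v)\le\Big(1-\frac1{n+4m-1}\Big)W_{2m}(r^{2m}c).$$

### Previous results

Following Weiss [W], Focardi and Spadaro [FS, Theorems 3.1 and 3.2] proved versions of (a) and (b) by contradiction and $\Gamma$-convergence. Their constants are not explicit, and they assume that $r^\lambda c$ is close to the cone of blow-ups. In (b) they also assume that the nearest blow-up is positive on $S'$. This implies our hypothesis, as we check at the end of §4; §5.2 clarifies how they formulate it. Garofalo, Petrosyan and Smit Vega Garcia [GPS] independently proved a version of (a), also by contradiction.

The simplest proof of (a) that I know is the direct one of Colombo, Spolaor and Velichkov [CSV, Theorem 1], which gives (a) exactly as stated. Carducci [C] extended it to the fractional Laplacian. That proof matches the low modes of $c$ with a combination of a blow-up and $|x_n|^{3/2}$, and raises the homogeneity of the remainder. It computes the energy of the remainder in Fourier series. It then computes the distributional Laplacians of the two profiles, to evaluate their interactions with the remainder and check that these cancel.

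At frequency $2m$, [CSV, Theorem 2] covers all suitably normalized traces, but with the factor $1-\varepsilon|W_{2m}|^{(n-2)/n}$. For $n\ge3$ this does not give the linear inequality of [FS, Theorem 3.2], of which I know no other proof.

### What is new

1. **One identity replaces the energy computations.** It holds for every splitting $c=f+g$ and has no interaction term, so the two pieces are estimated separately. No distributional Laplacian, singular weight or interaction with the remainder has to be computed. Part (a) reduces to checking two signs.
2. **The same argument proves (b).** We correct the low modes by $|x_n|q$, where $q$ is a polynomial. Its energy has the right sign because it equals the energy of the polynomial $x_nq$. This replaces the $\Gamma$-convergence argument of [FS], weakens the hypothesis, and gives the optimal constant.

Matching low modes and using a competitor with two homogeneities are ideas from [CSV], and the case $f=0$ of our identity is [CSV, Lemma 2.3]. Functions of the form $|x_n|q$ appear, as Dirichlet eigenfunctions of the hemisphere, in the work of Carducci and Velichkov [CV] on odd frequencies.

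The complete proof is in §§2–4. Section 5 contains complements that the proof does not use.

## 2. The identity

Unless indicated otherwise, norms and orthogonality refer to $L^2(S)$. Set
$$\Lambda_\alpha=\alpha(\alpha+n-2),\qquad Q_\alpha(u)=\int_S\big(|\nabla_S u|^2-\Lambda_\alpha u^2\big).$$
We write $Q_\alpha(\cdot,\cdot)$ and $W_\alpha(\cdot,\cdot)$ for the associated bilinear forms. In polar coordinates, for $\lambda,\mu>0$ and $f,g\in H^1(S)$,
$$W_\lambda(r^\lambda f,r^\mu g)=\frac{\int_S(\nabla_Sf\cdot\nabla_Sg+\lambda\mu fg)}{n-2+\lambda+\mu}-\lambda\int_Sfg=\frac{Q_\lambda(f,g)}{n-2+\lambda+\mu}.\tag{1}$$
In particular, $W_\lambda(r^\lambda f)$ has the sign of $Q_\lambda(f)$.

**Lemma.** *Let $0<\lambda<\mu$ and $\kappa=\frac{\mu-\lambda}{n-2+\lambda+\mu}$. For $f,g\in H^1(S)$, put $c=f+g$ and $v=r^\lambda f+r^\mu g$. Then*
$$W_\lambda(v)=(1-\kappa)\,W_\lambda(r^\lambda c)+\kappa\,\big[\,W_\lambda(r^\lambda f)-W_\mu(r^\mu g)\,\big].\tag{2}$$
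*If $c$ and $f$ are admissible, then $v$ is a competitor for $c$.*

*Proof.* Put $N=n-2+2\lambda$ and $t=\mu-\lambda$, so that $\kappa=t/(N+t)$. We have $W_\lambda(r^\mu g)=W_\mu(r^\mu g)+t\|g\|^2$ and $Q_\lambda(g)-Q_\mu(g)=t(N+t)\|g\|^2$. Hence (1) gives
$$\begin{aligned}
W_\lambda(v)&=\frac{Q_\lambda(f)}{N}+\frac{2Q_\lambda(f,g)}{N+t}+\frac{Q_\mu(g)}{N+2t}+\frac{Q_\lambda(g)-Q_\mu(g)}{N+t}\\
&=\frac{Q_\lambda(c)}{N+t}+\frac t{N+t}\Big[\frac{Q_\lambda(f)}N-\frac{Q_\mu(g)}{N+2t}\Big],
\end{aligned}$$
which is (2). The last claim follows from $v=(r^\lambda-r^\mu)f+r^\mu c$. ∎

So it suffices to find an admissible $f$ for which the bracket in (2) is nonpositive.

We recall the standard facts about spherical harmonics. Let $u_k$ denote the component of $u$ of degree $k$. The harmonics of degree at most $k$ span the space $\mathcal P_k$ of restrictions to $S$ of polynomials of degree at most $k$, and
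$$Q_\alpha(u)=\sum_{k\ge0}(\Lambda_k-\Lambda_\alpha)\|u_k\|^2.\tag{3}$$
Since $|x_n|q=\pm x_nq$ on each hemisphere, it follows that
$$Q_\alpha(|x_n|q)=Q_\alpha(x_nq)\le0\qquad\text{if }q\in\mathcal P_k\text{ and }\alpha\ge k+1.\tag{4}$$

## 3. Proof of (a)

Write $x_1+i|x_n|=\rho e^{i\varphi}$ with $0\le\varphi\le\pi$, and let
$$h=\operatorname{Re}(x_1+i|x_n|)^{3/2}=\rho^{3/2}\cos\tfrac{3\varphi}2 .$$
The vector $\int_S h\,x$ is a positive multiple of $e_1$, because $h$ is unchanged by reflecting any of $x_2,\dots,x_n$, and $\int_0^\pi\cos\frac{3\varphi}2\cos\varphi\,d\varphi=\frac65$. The vector $\int_Sc\,x$ has last component zero. After an orthogonal change of the variables $x'$, we may therefore assume that $\int_Sc\,x=b\int_Sh\,x$ with $b\ge0$.

Choose $a\in\mathbb R$ so that the admissible function
$$f=b\,h+a\,|x_n|$$
has the same mean as $c$. Since $\int_S|x_n|\,x=0$, the function $g=c-f$ is orthogonal to $\mathcal P_1$. By (3),
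$$Q_2(g)\ge0 .$$

On the upper hemisphere, $h$ solves $-\Delta_Sh=\Lambda_{3/2}h$ and is $C^1$ up to the boundary. Green's formula gives
$$Q_{3/2}(h,\eta)=-2\int_{S'}\eta\,\partial_nh(x',0^+)\qquad\text{for even }\eta\in H^1(S).$$
This vanishes for $\eta=|x_n|$. It also vanishes for $\eta=h$, since on $S'$ we have $h=0$ where $x_1\le0$ and $\partial_nh=0$ where $x_1\ge0$. By (4),
$$Q_{3/2}(f)=a^2\,Q_{3/2}(|x_n|)\le0 .$$

The Lemma with $\lambda=\frac32$, $\mu=2$ and $\kappa=\frac1{2n+3}$ proves (a). ∎

## 4. Proof of (b)

Let $\lambda=2m$ and $N=n-2+2\lambda$. Then $\Lambda_{\lambda+1}-\Lambda_\lambda=N+1$ and $\Lambda_\lambda-\Lambda_{\lambda-1}=N-1$.

The form $\int_S|x_n|\,q\,\tilde q$ is an inner product on the finite-dimensional space $\mathcal P_{\lambda-1}$. So there is a unique $q\in\mathcal P_{\lambda-1}$ such that
$$p=|x_n|\,q\qquad\text{satisfies}\qquad c-p\perp\mathcal P_{\lambda-1}.\tag{5}$$
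By uniqueness, $q$ is even. Take
$$f=c_\lambda+p,\qquad g=c-f .$$
Then $f$ is admissible, because $f=c_\lambda\ge0$ on $S'$. We have $g\perp\mathcal P_{\lambda-1}$ and $g_\lambda=-p_\lambda$, so (1) and (3) give
$$W_{\lambda+1}(r^{\lambda+1}g)\ge-\frac{N+1}{N+2}\|p_\lambda\|^2\ge-\|p_\lambda\|^2.\tag{6}$$

To estimate $f$, split $p=p^s+p^a$ into its symmetric and antisymmetric parts under $x\mapsto-x$. They are $Q_\lambda$-orthogonal. Since $\lambda$ is an even integer, $p^s\in|x_n|\mathcal P_{\lambda-2}$ and $p_\lambda=(p^s)_\lambda$. Thus (4) gives $Q_\lambda(p^a)\le0$ and $Q_{\lambda-1}(p^s)\le0$. Using $Q_\lambda(c_\lambda,\cdot)=0$, we obtain
$$Q_\lambda(f)=Q_\lambda(p)\le Q_\lambda(p^s)\le-(N-1)\|p^s\|^2,$$
$$\Lambda_\lambda\|p_\lambda\|^2\le\|\nabla_Sp^s\|^2\le\Lambda_{\lambda-1}\|p^s\|^2 .$$
As $\Lambda_{\lambda-1}/\Lambda_\lambda\le(\lambda-1)/\lambda\le(N-1)/N$, it follows that
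$$W_\lambda(r^\lambda f)\le-\frac{N-1}N\|p^s\|^2\le-\|p_\lambda\|^2.\tag{7}$$

By (6) and (7), the Lemma with $\mu=\lambda+1$ and $\kappa=\frac1{N+1}$ proves (b). ∎

**The statement in [FS].** Let $\widehat{\mathscr H}$ be the space of even harmonic polynomials that are homogeneous of degree $\lambda=2m$. Let $\mathscr H\subset\widehat{\mathscr H}$ be the cone of those that are nonnegative on $S'$, and let $P$ be the nearest-point projection of $H^1(B)$ onto $\mathscr H$. Focardi and Spadaro assume that $P(z)>0$ on $S'$, where $z=r^\lambda c$.

In that case $P(z)$ is an interior point of $\mathscr H$ in $\widehat{\mathscr H}$. So for every $Y\in\widehat{\mathscr H}$, by (1),
$$0=\langle z-P(z),Y\rangle_{H^1(B)}=\Big(\lambda+\frac1{n+2\lambda}\Big)\int_S\big(c-P(z)\big)Y .$$
Hence $c_\lambda=P(z)|_S$ is positive on $S'$, and (b) applies.

## 5. Complements

We use the standard fact that each homogeneous polynomial in $x'$ has a unique even harmonic polynomial extension to $\mathbb R^n$, homogeneous of the same degree. Let $\omega$ be the extension of $|x'|^{2m}$, so that $\omega=1$ on $S'$.

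### 5.1. The constants are optimal

For (a), take $f=0$ and $g=x_1^2-x_n^2$. For (b), take $f=\omega$ and $g=\operatorname{Re}(x_1+ix_n)^{2m+1}$. In both cases $c=f+g$ satisfies the hypotheses, $W_\lambda(r^\lambda c)>0$, and the bracket in (2) vanishes. The competitor $v=r^\lambda f+r^\mu g$ is harmonic, so no other competitor has smaller energy. In particular, the constant in (b) must depend on $m$.

### 5.2. The positivity hypothesis

In [FS] the hypothesis on $P(z)$ is described in two ways:

* (i) $P(z)>0$ on $S'$;
* (ii) $P(z)(\cdot,0)$ is invariant under no nonzero translation.

Condition (i) is the one announced in their introduction and used in their proof. Their Proposition 2.3 asserts that (i) and (ii) are equivalent. This is clear if $n=2$. It is also clear if $m=1$, when $P(z)(\cdot,0)$ is a nonnegative quadratic form.

In the remaining cases (ii) is strictly weaker, and the inequality is false under (ii) alone. So (i) is the only correct reading of [FS, Theorem 3.2]. A related obstruction is noted after Theorem 2 in [CSV].

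Let $n\ge3$ and $\lambda=2m\ge4$, and let $\psi\in\mathscr H$ extend $x_1^2|x'|^{\lambda-2}$. The latter polynomial vanishes to order $\lambda$ only at the origin, so it has no translation invariance. Condition (ii) says that the $n-1$ partial derivatives of $P(z)(\cdot,0)$ are linearly independent. Since $P$ is continuous, (ii) holds for all $z$ near $\psi$.

**Proposition 1.** *For every $\kappa>0$ there are admissible $c$, arbitrarily close to $\psi$ in $H^1(S)$, such that $\inf_v W_\lambda(v)>(1-\kappa)W_\lambda(r^\lambda c)$, where $v$ ranges over all competitors.*

*Proof.* Write $Q=Q_\lambda$. Let $X$ be the space of even functions in $H^1(S)$ orthogonal to $\mathcal P_\lambda$. By (3), $|\xi|_X=Q(\xi)^{1/2}$ is an equivalent Hilbert norm on $X$. Fix $\delta>0$. Constants $C$ below depend only on $n$ and $m$.

The zero set $Z=S\cap\{x_1=x_n=0\}$ of $\psi|_{S'}$ has codimension two in $S$. Logarithmic cutoffs therefore give even Lipschitz functions that equal $2$ on $Z$ and have arbitrarily small $H^1$ norm. Their projections onto $\mathcal P_\lambda$ are uniformly small. Subtracting the projection, we get a continuous $\chi\in X$ with $|\chi|_X\le\delta$ and $\chi>1$ on $Z$.

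Choose $A\ge1$ with $A\psi+\chi>1$ on $S'$. Then choose $\varepsilon\in(0,\delta)$ so that $y=\psi-\varepsilon\omega$ satisfies $Ay+\chi\ge1$ on $S'$. Let $\phi$ minimize $Q$ on the closed convex set
$$K=\{\xi\in X:\ y+\xi\ge0\text{ on }S'\}.$$
Since $\chi/A\in K$ and $0\notin K$, we have $0<|\phi|_X\le\delta$. The function $c=y+\phi$ is admissible and lies within $C\delta$ of $\psi$. Its extension $z=r^\lambda c$ satisfies $W_\lambda(z)=|\phi|_X^2/N>0$.

We claim that if $\eta\in H^1(S)$ is even and $c+\eta\ge0$ on $S'$, then
$$Q(c,\eta)\ge-C\delta\,|\phi|_X\,\|\eta\|.\tag{8}$$
Write $\eta=\ell+\xi$ with $\ell\in\mathcal P_\lambda$ and $\xi\in X$, and put $M=\max_S|\ell|\le C\|\eta\|$. On $S'$,
$$y+\phi+\xi+M(Ay+\chi)\ge c+\eta\ge0 .$$
Hence $(\phi+\xi+M\chi)/(1+MA)\in K$. The minimality of $\phi$ gives
$$Q(\phi,\phi+\xi+M\chi)\ge(1+MA)\,Q(\phi)\ge Q(\phi).$$
Thus $Q(c,\eta)=Q(\phi,\xi)\ge-M\,Q(\phi,\chi)$, and (8) follows.

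Now let $v=z+w$ be a competitor, so that $w\in H^1_0(B)$. For almost every $r$, (8) applies to $\eta=r^{-\lambda}w(r\,\cdot)$. Integrating by parts in $r$ and using Poincaré's inequality, we get
$$\int_B\nabla z\cdot\nabla w=\int_0^1r^{n+\lambda-3}\,Q\big(c,w(r\,\cdot)\big)\,dr\ge-C\delta\,|\phi|_X\,\|\nabla w\|_{L^2(B)} .$$
Therefore
$$W_\lambda(v)-W_\lambda(z)=\int_B\big(|\nabla w|^2+2\nabla z\cdot\nabla w\big)\ge-C^2\delta^2|\phi|_X^2=-C^2N\delta^2\,W_\lambda(z).$$
Taking $\delta$ small finishes the proof. ∎

### 5.3. Odd frequencies

Carducci and Velichkov [CV, Theorem 1.1] proved an epiperimetric inequality at odd frequencies. They assume that the trace is close to a blow-up and vanishes on a prescribed part of $S'$. The Lemma removes both assumptions.

**Proposition 2.** *For each odd integer $\lambda\ge1$ there is $\kappa=\kappa(n,\lambda)\in(0,1)$ such that every admissible $c$ has a competitor $v$ with $W_\lambda(v)\le(1-\kappa)W_\lambda(r^\lambda c)$.*

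*Proof.* Define $p$ by (5), and take $f=p$ and $g=c-p$. Then $f$ is admissible, and $Q_\lambda(f)\le0$ by (4).

Write $g=g_\lambda+\gamma$, where $\gamma\perp\mathcal P_\lambda$. By (3), $\|\gamma\|_{H^1(S)}^2\le C\,Q_\lambda(g)$. Since $g\ge0$ on $S'$ and $g_\lambda(-x)=-g_\lambda(x)$,
$$-\gamma(x)\le g_\lambda(x)\le\gamma(-x)\qquad\text{on }S'.$$
Even spherical harmonics of degree $\lambda$ form a finite-dimensional space and are determined by their values on $S'$. With the trace inequality, this gives
$$\|g_\lambda\|\le C\|g_\lambda\|_{L^2(S')}\le C\|\gamma\|_{H^1(S)}.$$
So $\|g\|^2\le C_0\,Q_\lambda(g)$ with $C_0=C_0(n,\lambda)$. Define $\mu>\lambda$ by $\Lambda_\mu=\Lambda_\lambda+1/C_0$. Then $Q_\mu(g)\ge0$, and the Lemma applies. ∎

## References

Statement numbers refer to the arXiv versions.

[C] M. Carducci, *Epiperimetric inequalities in the obstacle problem for the fractional Laplacian*, arXiv:2311.07570.

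[CSV] M. Colombo, L. Spolaor, B. Velichkov, *Direct epiperimetric inequalities for the thin obstacle problem and applications*, Comm. Pure Appl. Math. 73 (2020), 384–420; arXiv:1709.03120.

[CV] M. Carducci, B. Velichkov, *An epiperimetric inequality for odd frequencies in the thin obstacle problem*, arXiv:2409.12110.

[FS] M. Focardi, E. Spadaro, *An epiperimetric inequality for the thin obstacle problem*, Adv. Differential Equations 21 (2016), 153–200; arXiv:1502.07168.

[GPS] N. Garofalo, A. Petrosyan, M. Smit Vega Garcia, *An epiperimetric inequality approach to the regularity of the free boundary in the Signorini problem with variable coefficients*, J. Math. Pures Appl. 105 (2016), 745–787.

[W] G. S. Weiss, *A homogeneity improvement approach to the obstacle problem*, Invent. Math. 138 (1999), 23–50.
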